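\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\singsupp}{sing\,supp}
\DeclareMathOperator{\WF}{WF}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\i}{\mathrm{i}}

\title[Tomography with reflecting planar detectors]{Thermo and photoacoustic Tomography with reflecting planar detectors: stability and instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study multiwave tomography with a variable speed and reflecting planar detectors tangent to the unit sphere. If the object lies in the concentric ball of radius $\sqrt3/2=0.8660\ldots$, we prove stability for every non-trapping speed, with no hypothesis on the reflected rays. Each echo costs $(n-1)/2$ derivatives, and this loss is sharp. For every radius larger than $0.8665$ we construct a non-trapping speed for which H\"older stability fails in all Sobolev norms and for all measurement times.
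\end{abstract}
\maketitle

\section{Introduction}

In thermoacoustic and photoacoustic tomography, a body is heated by a short microwave or laser pulse, and the ultrasound generated by its expansion is recorded outside. The pressure solves
\begin{equation}\label{IVP}
\left\{
\begin{array}{rcll}
(\partial_t^2-c^2(x)\Delta)u&=&0,&\quad t>0,\ x\in\R^n,\\
(u,\partial_tu)|_{t=0}&=&(f,0).&
\end{array}\right.
\end{equation}
We take $n\ge2$. The known speed $c$ is smooth, positive and equal to one outside the ball $B_a=\{|x|<a\}$, where $0<a<1$. The unknown source $f$ is supported in $\bar B_a$. For the recovery of $f$ from pointwise values of $u$, see \cite{KK,SU}.

Detectors that integrate the pressure over a large plane were proposed in \cite{HSBP,BHPHS}. For a constant speed they lead to the Radon transform. The theory for variable speeds is due to Stefanov and Yang \cite{SY}, and Mathison \cite{Ma} developed a parallel one for circular detectors. Reflections have also been studied for point detectors on the wall of a fixed cavity \cite{KHC,SY15}. A reflecting planar detector differs in that the mirror moves from one measurement to the next.

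For $\omega\in\Sn$, let $\pi_\omega=\{x\cdot\omega=1\}$. A transparent detector and a reflecting one measure, respectively,
\[
Mf(t,\omega)=\int_{\pi_\omega}u(t,x)\,\d S(x),\qquad
Nf(t,\omega)=\int_{\pi_\omega}u_\omega(t,x)\,\d S(x),
\]
where $u_\omega$ solves \eqref{IVP} in the half-space $x\cdot\omega<1$ with the Neumann condition on $\pi_\omega$. Throughout the paper,
\[
m=(n-1)/2.
\]
Stefanov and Yang proved that $M$ and $N$ determine $f$ in the same domain of influence. They found the sharp time $T_1$ for the stability of $M$, and proved $\|f\|_{H^1}\le C\|Mf\|_{H^{1+m}((0,T)\times\Sn)}$ for $T>T_1$, with a version for partial data. They state the same estimates for $N$ \cite[Theorem~8]{SY} under the following hypothesis, which they describe as inessential.

\medskip
(\textbf{H}) No geodesic of $c^{-2}\d x^2$ leaves a plane $\pi_\omega$ perpendicularly and returns to it perpendicularly within the measurement time.
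\medskip

\noindent All references to \cite{SY} are to its arXiv version.

We prove stability for $N$ without such a hypothesis, and show that the result is close to the best possible. The difficulty comes from \emph{echoes}: signals that are reflected by the detector, turned around by the medium, and then recorded. Theorem~\ref{thm_stab} gives the estimate
\[
\|f\|_{H^1}\le C\|Nf\|_{H^{1+(k+1)m}((0,T)\times\Sn)},
\]
with an explicit integer $k$, for \emph{every} non-trapping speed. It holds for $T>T_1$ if $a\le2\sqrt2-2=0.828\ldots$, and for $T>T_1+1/3$ if $a\le\sqrt3/2$. The theorem covers partial data as well. Theorem~\ref{thm_sharp} shows that for each $k\ge1$ the Sobolev exponent cannot be lowered. Theorem~\ref{thm_inst} shows that the radius is optimal to three decimal places: whenever
\begin{equation}\label{astar}
a>a_*:=\frac{2\sqrt2-2}{(\sqrt2-1/2)^{1/2}}=0.8664\ldots,
\end{equation}
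there is a non-trapping speed for which $N$ satisfies no H\"older estimate, whatever the time and the Sobolev norms.

That last speed satisfies (H). The point is that (H) does not exclude an echo whose first reflection is oblique. Thus Theorems~7 and 8 of \cite{SY} need a stronger hypothesis, such as the absence of echoes, and we do not use them.

We do not decide the case $\sqrt3/2<a\le a_*$. Nor do we know whether the extra time $1/3$, or the enlargement of the aperture in our partial data result, is necessary.

\section{Preliminaries}

Write $P=\partial_t^2-c^2\Delta$. We extend solutions by zero to $t<0$, so that $Pu=\delta'(t)f$. Our Fourier transform in time is $\hat g(\tau)=\int e^{\i\tau t}g(t)\,\d t$, and $Rg(p,\omega)=\int_{x\cdot\omega=p}g\,\d S$ is the Radon transform. Given $\omega$, we set
\[
x'=x-(x\cdot\omega)\omega,\qquad x^\omega=x+2(1-x\cdot\omega)\omega,
\]
so that $x^\omega$ is the mirror image of $x$ in $\pi_\omega$.

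A \emph{ray} is a unit speed geodesic of $c^{-2}\d x^2$ that starts in $\bar B_a$ at $t=0$. An \emph{outgoing ray} is a half-line that leaves $\bar B_a$ at some time and is traversed with unit speed. The part of a ray outside the ball is an outgoing ray. Regularity along a ray means microlocal regularity along its lifts to the characteristic set, for both signs of $\tau$.

A \emph{record} $\rho=(t,\omega,z)$, with $z\perp\omega$, stands for the covectors $\tau(\d t+z\cdot\d\omega)$, $\tau\ne0$, at the point $(t,\omega)\in\R\times\Sn$. An outgoing ray with direction $\omega$ meets $\pi_\omega$ perpendicularly, at some point $x$ and time $t$. We call $(t,\omega,x')$ its \emph{direct record}.

We use two results of \cite{SY}, neither of which involves (H).

\smallskip
(\textbf{A}) \cite[Theorem~3]{SY}. Microlocally, $M$ is a sum of two elliptic Fourier integral operators of order $-m$, whose canonical graphs take the initial covectors of a ray to its direct record. Hence, for a ray that leaves the ball and starts at $y$ in the direction $\theta$, the following are equivalent: $f\in H^s$ at $(y,\pm\theta)$; $u\in H^s$ along the ray; $Mf\in H^{s+m}$ at its direct record.

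\smallskip
(\textbf{B}) \cite[Theorem~2]{SY}. If $\Gamma\subset\Sn$ is open and $Nf=0$ on $(0,T)\times\Gamma$, then $f$ vanishes on the set of points whose distance to some $\pi_\omega$, $\omega\in\Gamma$, in the metric $c^{-2}\d x^2$, is less than $T$.

\smallskip
Fix a compact set $K\subset\bar B_a$, an open set $\Gamma\subset\Sn$ and a time $T_1$. A ray from $K$ is \emph{visible} if its direct record has $t\le T_1$ and $\omega\in\Gamma$. The visibility condition is
\begin{equation}\label{V}
\text{of any two opposite rays from a point of $K$, at least one is visible.}
\end{equation}
By \emph{full data} we mean $K=\bar B_a$ and $\Gamma=\Sn$, with $2T_1$ the largest length of a geodesic through $\bar B_a$ between the two planes $\pi_\omega$ that it meets perpendicularly. This is the time $T_1$ of \cite{SY}. It is finite, and \eqref{V} holds, when $c$ is non-trapping.

To compare $N$ with $M$, we double the medium. Put $c_\omega(x)=c(x)c(x^\omega)$ and $P_\omega=\partial_t^2-c_\omega^2\Delta$. If $\tilde u$ is the causal solution of $P_\omega\tilde u=\delta'(t)f$, then $u_\omega(t,x)=\tilde u(t,x)+\tilde u(t,x^\omega)$. Take $\psi\in C_0^\infty(B_1)$ equal to one near $\bar B_a$, and let $\psi_\omega(x)=\psi(x^\omega)$. For a causal distribution $v$, define
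\begin{equation}\label{E}
Ev(t,\omega)=\int_{\pi_\omega}w\,\d S,\qquad P_\omega w=-[\Delta,\psi_\omega]v,\quad w=0\text{ for }t\ll0.
\end{equation}
When $v=u$ we have $\tilde u=(1-\psi_\omega)u+w$. Therefore
\begin{equation}\label{NME}
Nf=2Mf+2Eu.
\end{equation}

\section{Stability}

We first locate the singularities of $Eu$. We then find a function on the set of records that increases from each direct signal to its echoes. This allows us to remove the echoes one generation at a time.

\subsection{Microlocal analysis of the echoes}

Fix $\omega$ and follow an outgoing ray in the half-space $x\cdot\omega\le1$, as a geodesic reflected at $\pi_\omega$. Suppose that it is reflected at $x_1,\dots,x_r$, $r\ge1$, where it arrives with unit directions $\theta_1,\dots,\theta_r$. Suppose that it then reaches $\pi_\omega$ perpendicularly at $x_{r+1}$, at time $t$. We call
\begin{equation}\label{echo}
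\Big(t,\ \omega,\ x_{r+1}'+2\sum_{j=1}^r(\theta_j\cdot\omega)x_j'\Big)
\end{equation}
an \emph{echo} of the ray. The sum is due to the motion of the mirror with $\omega$.

\begin{lemma}\label{lem_E}
Let $1\le s\le\infty$.

(a) $E$ maps $H^s_{\rm comp}(\R^{1+n})$ continuously into $L^\infty(\Sn;H^s_{\rm loc}(\R))$.

(b) Let $v$ vanish for $t\ll0$ and solve the free wave equation for $|x|>a$. If $v\in H^s$ along every outgoing ray that has the record $\rho$ as an echo, then $Ev\in H^s$ at $\rho$.
\end{lemma}

\begin{proof}
For $s=1$, the energy estimate bounds $w$ in $H^1_{\rm loc}$, uniformly in $\omega$. The function $Rw(t,\cdot)(p,\omega)$ is then in $H^1_{\rm loc}$, and it solves the one-dimensional wave equation near $p=1$. So its trace at $p=1$ is in $H^1_{\rm loc}$. Since $E$ commutes with the causal operator $(1+\partial_t)^{s-1}$, (a) follows.

For (b), regard $w$ as a distribution in $(t,x,\omega)$, with dual variables $(\tau,\xi,\eta)$. The hypersurface $\mathcal H=\{x\cdot\omega=1\}$ is non-characteristic and has conormal $\omega\cdot\d x+x'\cdot\d\omega$. By the rules for restriction and integration \cite[\S8.2]{Ho}, a covector of $\WF(Ev)$ with $\tau\neq0$ has the form $(\tau,\eta-\lambda x')$, where $(\tau,\lambda\omega,\eta)\in\WF(w)$ at a point of $\mathcal H$. There $\lambda=\pm\tau$. By propagation of singularities \cite[Theorem~26.1.1]{Ho}, the backward bicharacteristic through this point meets the wave front set of $[\Delta,\psi_\omega]v$, on which $\eta=0$.

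The wave front set of $v$ in $|x|>a$ lies on outgoing rays. If, at the meeting point, the outgoing ray has already passed the mirror image of $B_a$, or misses it, then the forward bicharacteristic never reaches $\pi_\omega$. Otherwise we extend the bicharacteristic backward along the outgoing ray to $\bar B_a$, with $\eta=0$. Folding it by $x\mapsto x^\omega$ gives a reflected geodesic as above.

Use the coordinates $(t,x,\omega)$ for $x\cdot\omega<1$ and $(t,x^\omega,\omega)$ for $x\cdot\omega>1$. In both, $P_\omega$ becomes the operator $P$, which does not depend on $\omega$. Hence $\eta$ is constant between crossings of $\mathcal H$. The two coordinate systems agree on $\mathcal H$, so at a crossing the components $(\xi,\eta)$ change by a multiple of $(\omega,x')$. Since $\xi=-\tau\theta_j$ is replaced by its reflection, $\eta/\tau$ increases by $2(\theta_j\cdot\omega)x_j'$. At the last arrival $\xi=-\tau\omega$ in the current coordinates, and the resulting record is \eqref{echo}.

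By finite speed of propagation we may cut $v$ off to a compact subset of $\{|x|>a\}$. The covectors over $\supp\nabla\psi_\omega$ whose forward bicharacteristics lead to $\rho$ form a closed conic set, on which $v$ is microlocally $H^s$. Write $v=v_1+v_2$, where $v_1\in H^s_{\rm comp}$ and $\WF(v_2)$ misses this set. Then $Ev_2$ is smooth at $\rho$. By (a), $Ev_1\in H^s$ at $\rho$, because $\tau\ne0$ there.
\end{proof}

\subsection{The delay of an echo}

An echo need not be later than the direct signal. A ray that grazes the ball takes about one unit of time to reach its own plane, and it may find a shorter route to another one. We compensate for this by a term depending on $|z|$. Put
\[
\ell_c=\frac{\pi}{2\max|\nabla c|},\qquad \ell_0=\ell_c+2\sqrt{1-a}-a,\qquad \ell_1=\ell_c+\frac{\sqrt3}2-a,\qquad\kappa=\frac1{\sqrt8}.
\]

\begin{lemma}\label{lem_delay}
Let an outgoing ray have the direct record $(t,\theta,z)$ and an echo $(\tilde t,\omega,\tilde z)$. Then the angle between $\theta$ and $\omega$ is at most $\arcsin a$, and $\tilde t-t\ge\ell_0$. If $a\le\sqrt3/2$, then also
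\begin{equation}\label{escape}
(\tilde t-\kappa|\tilde z|)-(t-\kappa|z|)\ge\ell_1.
\end{equation}
\end{lemma}

\begin{proof}
Between two consecutive hits of $\pi_\omega$ the ray must pass through $B_a$. Let $b_j,\tilde b_j\le a$ be the distances from the origin to the lines arriving at and leaving $x_j$. Put
\[
Z_j=\sqrt{a^2-b_j^2},\qquad \tilde Z_j=\sqrt{a^2-\tilde b_j^2},\qquad h_j=\theta_j\cdot\omega,\qquad e_j=h_jx_j'.
\]
We have $x_j\wedge\theta_j=x_j'\wedge\theta_j'+(e_j-\theta_j')\wedge\omega$. Hence $b_j\ge|e_j-\theta_j'|$, and likewise $\tilde b_j\ge|e_j+\theta_j'|$. By the parallelogram law,
\begin{equation}\label{par}
2|e_j|^2+2|\theta_j'|^2\le b_j^2+\tilde b_j^2.
\end{equation}
In particular $|\theta_1'|\le a$, which is the claim about the angle.

The excursion from the ball to $x_j$ and back has length $2h_j-Z_j-\tilde Z_j$. The direct signal is recorded $1-Z_1$ time units after the first exit, and $|z|=b_1$. If $\sigma$ is the time spent in the ball after the first reflection, we get
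\begin{equation}\label{time}
\tilde t-t=\sigma+(2h_1-\tilde Z_1)+\sum_{j=2}^r(2h_j-Z_j-\tilde Z_j)-\sqrt{a^2-|x_{r+1}'|^2}.
\end{equation}
The Euclidean direction of a geodesic turns with angular speed at most $|\nabla c|$. During the last passage through the ball it turns by more than $\pi/2$, so $\sigma\ge\ell_c$. Let $y$ be the point where the ray first re-enters the ball. Then $y^\omega$ lies on the original line, $|y^\omega|\ge2-a$, and
\[
2h_1-\tilde Z_1=y^\omega\cdot\theta=\sqrt{|y^\omega|^2-b_1^2}\ge2\sqrt{1-a}.
\]
The terms of the sum in \eqref{time} are lengths, so $\tilde t-t\ge\ell_0$.

Now let $a\le a_0:=\sqrt3/2$. By \eqref{par}, $4h_j^2\ge4|e_j|^2+2(2-b_j^2-\tilde b_j^2)$. The inequality $\sqrt{X^2+Y^2}\ge\kappa X+\sqrt{1-\kappa^2}\,Y$ then gives
\begin{equation}\label{cs}
2h_j-2\kappa|e_j|\ge\frac{\sqrt7}2\sqrt{2-b_j^2-\tilde b_j^2}.
\end{equation}
Since $2-2a^2\ge\frac23a^2\ge\frac13(Z_j^2+\tilde Z_j^2)$, the right side is at least $(\frac73(Z_j^2+\tilde Z_j^2))^{1/2}\ge Z_j+\tilde Z_j$. We use this for $j\ge2$. For $j=1$, the Cauchy--Schwarz inequality shows that the right side of \eqref{cs} is at least $\tilde Z_1+a_0(2-a^2-b_1^2)^{1/2}$. Finally,
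\[
|\tilde z|\le|x_{r+1}'|+2\sum_j|e_j|,\qquad \sqrt{a^2-|x_{r+1}'|^2}+\kappa|x_{r+1}'|\le a\sqrt{1+\kappa^2}=3\kappa a.
\]
Together with \eqref{time}, these inequalities bound the left side of \eqref{escape} from below by
\[
\ell_c+3\kappa(a_0-a)+F(b_1),\qquad F(b)=a_0\sqrt{5/4-b^2}+\kappa b-3\kappa a_0.
\]
The function $F$ is concave, $F(0)>0$ and $F(a_0)=0$. Thus $F(b_1)\ge0$, and $3\kappa>1$ completes the proof.
\end{proof}

\subsection{Stability estimates}

A \emph{chain of length $j$} is a sequence $\gamma_0,\dots,\gamma_j$ of rays from $K$ such that $\gamma_0$ is visible and the direct record of $\gamma_{i-1}$ is an echo of $\gamma_i$ for $1\le i\le j$. Sobolev norms on open sets are the norms of the spaces of restrictions.

\begin{prop}\label{prop}
Assume \eqref{V}. Suppose that all chains have length at most $k$, and that the direct records of their rays lie over $(0,T)\times\Gamma'$, with $\Gamma'$ open. Then, for all $f\in L^2$ supported in $K$,
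\begin{equation}\label{est}
\|f\|_{H^1}\le C\|Nf\|_{H^{1+(k+1)m}((0,T)\times\Gamma')}.
\end{equation}
\end{prop}

\begin{proof}
Suppose that the right side is finite. We show, by descending induction on $j$, that $u\in H^{1+jm}$ along the last ray of every chain of length $j$. Let $\rho$ be the direct record of that ray. Any ray from $K$ with the echo $\rho$ extends the chain. So there is no such ray if $j=k$, and otherwise $u\in H^{1+(j+1)m}$ along it. Rays that do not come from $K$ carry no singularities. By Lemma~\ref{lem_E} and \eqref{NME}, $Mf\in H^{1+(j+1)m}$ at $\rho$. Now (A) proves the claim. For $j=0$, the claim and \eqref{V} give $f\in H^1$.

The closed graph theorem yields \eqref{est} with the extra term $C\|f\|_{L^2}$ on the right. We remove it by the usual compactness argument, as in \cite{SY}. If this were impossible, Rellich's theorem would produce a nonzero $f\in H^1$, supported in $K$, with $Nf=0$ on $(0,T)\times\Gamma'$. This contradicts (B), since a visible ray starts at every point of $K$.
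\end{proof}

In particular, when there are no echoes, $N$ satisfies the same estimate as $M$ for every $a<1$. To state the general result, let $\Gamma_k$ be the union of the closed caps of angular radius $k\arcsin a$ centered in $\Gamma$. It is open, and $\Gamma_0=\Gamma$.

\begin{thm}\label{thm_stab}
Assume \eqref{V} and one of the following:

(a) $\ell_0>0$, $T>T_1$, and $k=\lfloor(T_1-1+a)/\ell_0\rfloor$;

(b) $a\le\sqrt3/2$, $T>T_1+1/3$, and $k=\lfloor T_1/\ell_1\rfloor$.

\noindent Then, for all $f\in L^2$ supported in $K$,
\[
\|f\|_{H^1}\le C\|Nf\|_{H^{1+(k+1)(n-1)/2}((0,T)\times\Gamma_k)}.
\]
In particular, with full data, the estimate holds for every non-trapping speed if $a\le\sqrt3/2$ and $T>T_1+1/3$, or if $a\le2\sqrt2-2$ and $T>T_1$.
\end{thm}

\begin{proof}
The direct record of a ray satisfies $|z|\le a$ and $t\ge1-\sqrt{a^2-|z|^2}\ge1-a$. In case (a), $t$ decreases by at least $\ell_0$ at each step of a chain. In case (b), $t-\kappa|z|\ge1-3\kappa a>0$, and this quantity decreases by at least $\ell_1$ at each step. Moreover $t\le T_1+\kappa a<T$ along the chain. In both cases chains have length at most $k$, and their directions stay in $\Gamma_k$ by Lemma~\ref{lem_delay}. Proposition~\ref{prop} applies. For the last statement, note that $2\sqrt{1-a}\ge a$ when $a\le2\sqrt2-2$.
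\end{proof}

\textbf{Remark.} Case (a) also applies for every $a<1$ if $\max|\nabla c|\le\pi/2$. If a fixed non-trapping medium is shrunk into $B_a$, then $T_1=1+O(a)$ and $k=0$ for small $a$. So detectors placed far enough from the object lose no derivatives.

\section{Sharpness}

\subsection{Radial speeds}

Our examples are radial lenses, designed by the classical method of Abel inversion; see, e.g., \cite{Lu}. Let $\mu(q)$ be smooth, even and positive, with $\mu(0)=1$ and $\mu=1$ for $q\ge a$. The formulas
\[
|x|=q\exp\int_q^\infty\frac{1-\mu(s)}s\,\d s,\qquad c=\frac{|x|}q
\]
define a smooth radial speed equal to one outside $B_a$. Its metric is $\mu^2\d q^2+q^2\d\theta^2$, which is non-trapping. A geodesic with angular momentum $\beta$ sweeps the polar angle $\Psi$, and has the length $L$ between its two perpendicular planes, where
\[
\Psi(\beta)=2\int_\beta^\infty\frac{\beta\mu(q)\,\d q}{q\sqrt{q^2-\beta^2}},\qquad
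L(\beta)=2+2\int_\beta^\infty\frac{q(\mu(q)-1)\,\d q}{\sqrt{q^2-\beta^2}}.
\]
Thus $T_1=\frac12\max L$ and $L'=\beta\Psi'$. Integration and Abel inversion give
\begin{equation}\label{abel}
L=2+\beta(\Psi-\pi)+\int_\beta^\infty(\Psi-\pi),\qquad
\mu(q)=1-\frac1\pi\int_q^\infty\frac{\beta\Psi'(\beta)\,\d\beta}{\sqrt{\beta^2-q^2}}.
\end{equation}
Conversely, let $\Psi=\pi$ for $\beta\ge a$, and let $\Psi'$ extend to a smooth even function. Then \eqref{abel} defines a smooth even $\mu$ with $\mu(0)=\Psi(0)/\pi$. It gives a speed as above if $\mu>0$ and $\Psi(0)=\pi$.

Let a geodesic leave $\pi_\omega$ perpendicularly at $t=0$, at the point $\omega+\beta e$, where $e\perp\omega$ is a unit vector. It exits the ball in the direction $\theta=\omega\cos\Psi+e\sin\Psi$, and then passes through $x$ at time $L-1+x\cdot\theta$. It returns to $\pi_\omega$ exactly when $\cos\Psi>0$. After the reflection it has the direction $-\vartheta$, where $\vartheta=\omega\cos\Psi-e\sin\Psi$. It then moves on a line at distance $|J|$ from the origin and passes through $x$ at time $D+1-x\cdot\vartheta$, where
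\begin{equation}\label{DJ}
J=2\sin\Psi-\beta,\qquad D=L+2\cos\Psi-2,\qquad \d D=-J\,\d\Psi.
\end{equation}

\subsection{The loss of derivatives}

A lens can turn the reflection of a spherical wave into a plane wave parallel to the detector, and it can do so for all $\omega$ at once. Such an echo is $m$ orders stronger than the direct signal. We cancel it by a second, stronger source, cancel the echo of that one by a third, and so on.

\begin{thm}\label{thm_sharp}
For every $k\ge1$ and all sufficiently small $a$, there are a non-trapping radial speed and a time $T>T_1$ with the following property. Theorem~\ref{thm_stab}(a) applies to full data with this value of $k$, and the estimate
\[
\|f\|_{H^1}\le C\|Nf\|_{H^s((0,T)\times\Sn)},\qquad f\in C_0^\infty(B_a),
\]
is false for every $s<1+(k+1)m$.
\end{thm}

\begin{proof}
\emph{The speed.} Put $\Xi=\Psi-\arcsin(\beta/2)$. Choose a smooth $\Psi$, equal to $\pi$ for $\beta\ge a$, such that $\Xi$ is non-increasing on $[0,a]$ and equals $2\pi$ exactly on $[a/2,2a/3]$. Let $\Psi\le3\pi$ on $[a/4,a]$. On $[0,a/4]$ let $\Psi$ be non-increasing, constant near zero, and so large that $L(0)=4k+4$. Since $\Psi'\le1$, \eqref{abel} gives $\mu\ge1-a/\pi>0$. It also gives $L\le2+2\pi a$ for $\beta\ge a/4$, so $\max L=L(0)$.

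Here $\mu(0)>1$. We decrease $\mu$ on $[0,\eps]$, keeping it smooth, even and at least one there, to make $\mu(0)=1$. This lowers $L$ by $O(\eps)$ and does not affect $\beta\ge\eps$. Then $T_1\le2k+2$ and $\ell_0\ge2-3a$. So the integer in Theorem~\ref{thm_stab}(a) is at most $k$ for small $a$. Its equality with $k$ will follow from the failure of the estimate.

\emph{Radial sources.} For radial $f$, the data $h(t)=Mf(t,\omega)$ do not depend on $\omega$, and $Ru(t,\cdot)(p,\omega)=h(t+1-p)$ for $p>a$. Let $G$ be the forward fundamental solution of the free wave equation, and let $U(t,x)=2\partial_tG(t+1,x)$. Its Radon transform is $\delta(t+1-|p|)$. By Helgason's support theorem \cite{He}, $u=h*U$ for $|x|>a$, with convolution in time. Hence
\[
Nf=2(h+v*h),\qquad v:=EU.
\]
Taking $\supp\psi\subset B_{2a}$, we see that $\supp v\subset[2-4a,\infty)$. Away from $x=0$, $U$ is conormal to the cone $|x|=t+1$, with an elliptic amplitude of order $m$. By Lemma~\ref{lem_E}(a), convolution with $v$ maps causal functions in $H^{s+m}_{\rm loc}$ to $H^s_{\rm loc}$ for $s\ge1$. The distance from $\partial B_a$ to the region modified above is at least $2k+1-O(\eps)$. By finite speed of propagation, $v$ is therefore independent of $\eps$ for $t<2k+3$.

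\emph{The singularities of $v$.} By Lemma~\ref{lem_E}(b), $v$ is singular only at the times of the echoes of the rays of $U$. For fixed $\omega$, the time of the $j$-th arrival at $\pi_\omega$ is a smooth function on an open set of initial directions. Perpendicular arrivals are critical points of it, by the first variation formula. Let $\Sigma$ be the set of sums of at most $k$ points of $\singsupp v\cap[0,2k+2]$, including the empty sum. It consists of critical values of countably many smooth functions on product manifolds. By Sard's theorem, the compact set $\Sigma$ has measure zero.

Echoes with two or more reflections have $t\ge4-4a$. Reversing time in \eqref{DJ}, we see that those with one reflection correspond to $J=0$ and $\cos\Psi>0$, that is, to $\Xi\in2\pi\mathbb Z$. They occur at the time $D=L-2+\sqrt{4-\beta^2}$, and the derivative of this expression is $\beta\Xi'$. Consequently the first echo time $D_0\le2+2\pi a$ is isolated, and it comes exactly from $\beta\in[a/2,2a/3]$.

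These rays are all perpendicular to $\pi_\omega$. Near them the returning wave has the form $\int e^{\i\tau(\varphi(x)-t)}A(x,\tau)\,\d\tau$, with $A$ a classical elliptic symbol of order $m$. On $\pi_\omega$, the phase $\varphi$ equals $D_0$ on the annulus $a/2\le|x'|\le2a/3$ and has no critical points outside it. The leading coefficient of $A$ has constant argument on the annulus, because the leading transport equation is real and the Maslov index is constant there (for $n=2$, use the symmetry $x'\mapsto-x'$). Let $v_0$ be $v$ cut off to a small neighborhood of $D_0$. The Riemann--Lebesgue lemma gives
\begin{equation}\label{v0}
\hat v_0(\tau)=\tau^me^{\i\tau D_0}(C_0+o(1)),\qquad\tau\to+\infty,\quad C_0\ne0.
\end{equation}

\emph{The sources.} Choose $t_0\in(1,1.1)$ with $2k+2-t_0\notin\Sigma$. Take $\eta>0$ so small that $4\eta$ is less than the distance from this point to $\Sigma$, and less than the distance from $D_0$ to the other singularities of $v$. Put $T=2k+2+\eta$, and fix $\eps$ so that $L(0)>4k+4-\eta$. With $0\ne\alpha\in C_0^\infty(-\eta,\eta)$, set
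\[
g_\lambda(t)=\alpha(t-t_0)e^{-\i\lambda t},\qquad h_\lambda=\sum_{j=0}^k(-1)^jv^{*j}*g_\lambda.
\]
For small $a$ and $\eta$, the support of $v$ implies $h_\lambda+v*h_\lambda=g_\lambda$ for $t<T$. Also $t_0+kD_0+\eta<2k+2-3\eta$. The terms with $j<k$ are $O(\lambda^{1+km})$ in $H^{1+m}(0,T)$. The distribution $v^{*k}-v_0^{*k}$ is smooth for $t<kD_0+4\eta$. So \eqref{v0} gives
\[
\|h_\lambda\|_{H^{1+m}(0,T)}\ge C^{-1}\lambda^{1+(k+1)m}.
\]

By the choice of $t_0$, we have $h_\lambda=O(\lambda^{-\infty})$ for $|t-2k-2|\le3\eta$. Thus, on $[0,T]\times\Sn$, the family $h_\lambda$ is microlocalized at the records $(t,\omega,0)$ with $t_0-\eta\le t\le2k+2-3\eta$. These are the direct records of outward radial rays from a compact subset of $B_a\setminus\{0\}$. The opposite rays are recorded at the times $L(0)-t>T$. By (A), a microlocal parametrix gives $f_\lambda\in C_0^\infty(B_a)$ with $Mf_\lambda=h_\lambda+O(\lambda^{-\infty})$ in $C^\infty([0,T]\times\Sn)$. We make $f_\lambda$ radial by averaging over $O(n)$.

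Then $Nf_\lambda=2g_\lambda+O(\lambda^{-\infty})$ on $(0,T)$, which is $O(\lambda^s)$ in $H^s$ for $s\ge0$. On the other hand $M:H^1\to H^{1+m}$ is bounded, so $\|f_\lambda\|_{H^1}\ge C^{-1}\lambda^{1+(k+1)m}$.
\end{proof}

\section{Instability}

When $a>a_*$, a fast inclusion can return the echo of a wave at the same moment as the direct signal. If this echo is focused, very small changes of the speed control its amplitude and phase. We use them to make the two signals cancel to high order.

\begin{thm}\label{thm_inst}
Let $a_*<a<1$, with $a_*$ as in \eqref{astar}. There are a smooth non-trapping radial speed, equal to one outside $B_a$ and satisfying (H) for all times, and functions $f_j\in C_0^\infty(B_a)$, $j\ge1$, such that
\begin{equation}\label{bad}
\|f_j\|_{H^j}\le1,\qquad \|Nf_j\|_{H^j((0,j)\times\Sn)}<j^{-1}\|f_j\|_{H^{-j}}^{\,j}.
\end{equation}
Consequently no estimate
\[
\|f\|_{H^{s_1}}\le C\|Nf\|_{H^{s_2}((0,T)\times\Sn)}^{\varkappa}\|f\|_{H^{s_3}}^{1-\varkappa},\qquad f\in C_0^\infty(B_a),
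\]
holds, for any $T>0$, any real $s_1,s_2,s_3$ and any $0<\varkappa\le1$.
\end{thm}

The second statement follows from the first by taking $j$ large. We prove the first by a Baire category argument.

\subsection{A family of speeds}

Start with the limiting case $\mu=0$ for $q<a_1$ and $\mu=1$ for $q>a_1$, which describes a hard sphere of radius $a_1$. With $s=\beta/a_1$ we have $\Psi=2\arcsin s$ and
\[
D=2(1-2s^2)-2a_1\sqrt{1-s^2},\qquad J=4s\sqrt{1-s^2}-a_1s.
\]
For $a_1=a_*$ and $s=1-1/\sqrt2$, this gives $D=0$ and $J=a_*$. At that point $\partial_sD$, $\partial_{a_1}D$ and $\partial_{a_1}J$ are negative, and $\partial_sJ$ is positive. So we can fix $a_1$ slightly less than $a_*$ such that $D$ has a simple zero at which $a_1<J<a$.

Let $\mu^0$ be smooth and even, with $\eps\le\mu^0\le1$, equal to $\eps$ on $[0,a_1-\eps]$ and to one on $[a_1,\infty)$. Define $\Psi^0,D^0,J^0$ from it. As $\eps\to0$, they converge in $C^1[0,0.7]$ to the functions of the hard sphere. Fix $\eps$ small. Then $(\Psi^0)'>2$ on $[0,0.7]$ and $\pi/2<\Psi^0\le\pi$ for $\beta\ge0.7$. Choose $\beta_1$ just to the right of the zero of $D^0$ found above. Then $D^0(\beta_1)$ is small and negative, and $b:=J^0(\beta_1)$ lies in $(a_1,a)$.

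Let $\Psi^1(\beta)=\arcsin((b+\beta)/2)$ on $[0,0.7]$. It satisfies $0<(\Psi^1)'<1$ and crosses $\Psi^0$ at $\beta_1$. An angle $\Psi\le\pi/2$ gives $J\ge b$ exactly when $\Psi\ge\Psi^1$. Replace $\Psi^0$ by $\Psi^1$ for $\beta<\beta_1$. By \eqref{DJ}, the new delay there is
\[
D^0(\beta_1)+b\big(\Psi^1(\beta_1)-\Psi^1(\beta)\big),
\]
which vanishes at some $\beta_0\in(0,\beta_1)$. Smooth the corner at $\beta_1$ by a regularized maximum. By \eqref{abel} this moves the zero $\beta_0$ only slightly. Finally, increase the function for $\beta<\beta_0/2$ to bring its value at zero up to $\pi$.

Since $\Psi^1-\Psi^0$ is strictly decreasing, this can be done so that the resulting function $\Psi$ has the following properties. The difference $\Psi-\Psi^0$ is smooth, non-increasing, constant near zero, and vanishes slightly beyond $\beta_1$. We have $\Psi(0)=\pi$. On $[0,0.7]$ we have $\Psi\ge\Psi^1$, with equality exactly on a closed interval having $\beta_0$ in its interior. By \eqref{abel}, $\mu\ge\mu^0>0$, so $\Psi$ comes from a smooth non-trapping speed equal to one outside $B_{a_1}$. Moreover $0<\Psi<3\pi/2$, since $\Psi\le\pi+\Psi^0$ and $\Psi^0(\beta_1)$ is close to $0.6$.

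Put $\Psi_0=\Psi(\beta_0)$. On a slightly larger interval than the one where $\Psi=\Psi^1$, we can use $y=\Psi-\Psi_0$ as a coordinate. Let $I$ be its range, so that $\Psi_0+I\subset(0,\pi/2)$. By \eqref{DJ}, on $I$ we have
\begin{equation}\label{phi}
D=-by-\phi(y),\qquad J=b+\phi'(y),
\end{equation}
with $\phi=\phi_0$, a non-decreasing function that vanishes near zero. Choose a compact interval $I'$ in the interior of $I$ whose interior contains all zeros of $\phi_0'$.

Let $\mathcal F$ consist of those $\phi\in C^\infty(I)$ that are non-decreasing, vanish to infinite order at zero, equal $\phi_0$ outside $I'$, and lie in a small open $C^2$ neighborhood of $\phi_0$. With the $C^\infty$ topology, $\mathcal F$ is an open subset of a complete metric space, hence a Baire space. For $\phi\in\mathcal F$, the relation $\beta=2\sin\Psi-b-\phi'(\Psi-\Psi_0)$ defines a perturbation of $\Psi(\beta)$, supported in the interval corresponding to $I'$. It defines a speed by \eqref{abel}, which depends continuously on $\phi$ in $C^\infty$. Formula \eqref{phi} remains true, by \eqref{DJ} and because $\phi=\phi_0$ at the ends of $I'$, so that $L$ is unchanged outside the perturbed interval.

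All these speeds are non-trapping and equal to one outside $B_{a_1}$. They satisfy (H), since a perpendicular return requires $\Psi\in2\pi\mathbb Z$. A geodesic that starts perpendicularly from $\pi_\omega$ and returns to it has $J\ge b>a_1$. After the reflection it therefore misses $B_{a_1}$ and goes to infinity. Except for the geodesics parametrized by $y\in I'$, we have $J\ge b+\eps_0$, with $\eps_0>0$ independent of $\phi$.

\subsection{The measurement on spherical harmonics}

Fix $\omega$, and let $\mathcal S=\{b<|x|<a\}$. By self-adjointness of $c_\omega^2\Delta$ in $L^2(c_\omega^{-2}\d x)$, for $f$ supported in $\mathcal S$ we have
\[
Nf(t,\omega)=\int f(x)W(t,x)\,\d x,
\]
where $W$ is the causal solution of $P_\omega W=2\delta'(t)\delta(1-x\cdot\omega)$. For $\vartheta\in\Sn$, let $\Psi_0+y$ be the angle between $\vartheta$ and $\omega$.

\begin{lemma}\label{lem_W}
In $\R\times\mathcal S$,
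\begin{equation}\label{W}
W=\delta(t-1+x\cdot\omega)+\int_{\Sn}\mathcal K(t-1+x\cdot\vartheta,\vartheta)\,\d\vartheta+\mathcal R(t,x).
\end{equation}
Here $\mathcal K$ is real and $\hat{\mathcal K}(\tau,\vartheta)=e^{\i\tau D(y)}A(y,\tau)$, where $A$ is a classical symbol of order $m$, supported in the interior of $I$ and elliptic at $y=0$. The remainder $\mathcal R$ solves the free wave equation, and $\WF(\mathcal R)$ misses a fixed conic neighborhood of $\{|x\wedge\xi|=b|\tau|,\ \tau\ne0\}$.

Near any given element of $\mathcal F$, the symbol $A$ depends continuously on $\phi$ in the topology of classical symbols. On bounded time intervals, $\mathcal R$ depends continuously on $\phi$ in a fixed Sobolev space, and in $C^\infty$ microlocally in that conic neighborhood.
\end{lemma}

\begin{proof}
For small $t>0$ and $x\cdot\omega<1$, we have $W=\delta(t-1+x\cdot\omega)$. For all $t>0$, $W$ is an elliptic Lagrangian distribution carried by the geodesics described before \eqref{DJ}. Along those with $\beta>a_1$, which are straight lines, it agrees microlocally with the first term of \eqref{W}.

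The reflected geodesics with $y\in I$ are straight lines parametrized by their direction $-\vartheta$. On them $t-1+x\cdot\vartheta=D(y)$. Microlocalize $W$ to this family at a fixed time after the reflection, with a real cut-off that is invariant under the rotations fixing $\omega$ and equals one near $y\in I'$. The Lagrangian projects diffeomorphically to the frequency variable. So the spatial Fourier transform of the result is an oscillating exponential times a classical symbol of order $-m$, elliptic over $I'$ \cite[Proposition~25.1.3]{Ho}. Propagate it by the free wave equation and pass to polar coordinates in the frequency. This gives the second term of \eqref{W}, with a symbol of order $-m+n-1=m$.

The remaining singularities lie on lines with angular momentum at most $a_1$ or at least $b+\eps_0$. This proves the claim on $\WF(\mathcal R)$.

On a bounded time interval, $W$ is constructed by finitely many steps of geometric optics, and the same cut-offs serve for all nearby speeds. Phases and amplitudes solve ordinary differential equations along the rays, and the remainders are controlled by energy estimates. Each of these steps is continuous in $c\in C^\infty$, which proves the last claims.
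\end{proof}

Let $Y_l$ be the zonal spherical harmonic of degree $l$ with $Y_l(\omega)=1$. Recall that $|Y_l|\le1$. Suppose that $f$ is a radial function times $Y_l$. Since $N$ and $R$ commute with $O(n)$, Schur's lemma gives
\[
Nf(t,\vartheta)=Nf(t,\omega)Y_l(\vartheta),\qquad Rf(1-t,\vartheta)=h(t)Y_l(\vartheta)
\]
for some function $h$. The contribution of the first two terms of \eqref{W} to $Nf(\cdot,\omega)$ therefore has the Fourier transform
\begin{equation}\label{Vl}
(1+V_l(\tau))\hat h(\tau),\qquad V_l(\tau)=\int_{\Sn}e^{\i\tau D(y)}A(y,\tau)Y_l(\vartheta)\,\d\vartheta.
\end{equation}

\subsection{Cancellation of the direct signal}

Lazarev and Lieb \cite{LL} showed that finitely many moments can be annihilated by a smooth phase factor. We need an elementary variant, in which the phase is monotone and the zero survives perturbations.

\begin{lemma}\label{lem_mom}
Let $Q\ge3$ be odd and $\nu\ge1$. There are $\sigma>0$, a closed ball $\mathcal B\subset\mathbb C^\nu$, and a smooth family $\Phi_p$, $p\in\mathcal B$, of smooth non-decreasing functions, vanishing near zero and equal to $s^Q$ for $|s|\ge2$, with the following property. Define the oscillatory integrals
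\[
\mathcal M_j(p)=\int_\R s^je^{-\i(\sigma s+\Phi_p(s))}\,\d s,\qquad0\le j<\nu.
\]
Then every continuous map $\mathcal B\to\mathbb C^\nu$ that is uniformly close enough to $\mathcal M=(\mathcal M_j)$ has a zero.
\end{lemma}

\begin{proof}
Let $\Phi_0$ be non-decreasing, zero near the origin and equal to $s^Q$ for $|s|\ge1$. Choose real $\chi_j\in C_0^\infty(1,2)$ with $\int s^i\chi_j\,\d s=\delta_{ij}$ for $0\le i,j<\nu$. For $|p|\le\sigma^{-2}$ put
\[
\Phi_p=\Phi_0+\operatorname{Re}\Big(e^{\i(\sigma s+\Phi_0)}\sum_jp_j\chi_j\Big).
\]
For large $\sigma$ this function is non-decreasing. Integration by parts gives $\mathcal M(0)=O(\sigma^{-\infty})$. Expanding the exponential, we get
\[
\mathcal M(p)=\mathcal M(0)-\tfrac{\i}2p+O(|p|/\sigma+|p|^2).
\]
So $|p-2\i\mathcal M(p)|\le\sigma^{-2}/2$ for large $\sigma$. If $\tilde{\mathcal M}$ is continuous and within $\sigma^{-2}/4$ of $\mathcal M$, then $p\mapsto p-2\i\tilde{\mathcal M}(p)$ maps the ball $|p|\le\sigma^{-2}$ into itself. Brouwer's theorem finishes the proof.
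\end{proof}

\begin{lemma}\label{lem_cancel}
Let $\mathcal U\subset\mathcal F$ be a small neighborhood of some $\phi^*\in\mathcal F$, and let $d\ge1$ be an integer. There are $Q$ and $C$ such that, for all large $l$, we can find $\phi\in\mathcal U$ and $\tau=\tau_l$, with $l/\tau_l\to b$, for which
\[
|1+V_l(\tau+\lambda)|\le C\tau^{-d},\qquad|\lambda|\le\tau^{1/(2Q)}.
\]
\end{lemma}

\begin{proof}
\emph{Choice of the parameters.} Put $n_1=4d+5$. By Lemma~\ref{lem_W}, after shrinking $\mathcal U$ we have, uniformly on $\mathcal U$,
\begin{equation}\label{Aexp}
A(y,\tau)=\sum_{i\le d+n}A_i(y)\tau^{m-i}+O(\tau^{-d}),\qquad\tau\ge1.
\end{equation}
We may also assume that the $A_i$ are bounded in $C^{n_1}$ and that $|A_0(0)|$ is bounded below. There is a finite $n_2>n_1$ such that $\mathcal U$ contains all elements of $\mathcal F$ in some $C^{n_2}$ neighborhood of $\phi^*$. Only now do we fix an odd $Q>n_2$. We apply Lemma~\ref{lem_mom} with $\nu=4(d+1)Q$.

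In that $C^{n_2}$ neighborhood there is a smooth $\phi_1$ that equals $\phi_0$ outside $I'$, equals $y^Q$ near zero, and has $\phi_1'>0$ for $y\ne0$. To find it, first take a convex combination of $\phi^*$ with a small weight on a function that is flat at zero, equals $\phi_0$ outside $I'$, and has positive derivative for $y\neq0$. Then patch the derivative to $Qy^{Q-1}$ in a very small neighborhood of zero, and restore its integrals by small corrections elsewhere in $I'$. The patch is small in $C^{n_2}$ because $Q>n_2$.

For large $l$, define $\tau$ and $\delta$ by
\[
b\tau-l=\sigma\tau^{1/Q},\qquad\delta=\tau^{-1/Q}.
\]
For $p\in\mathcal B$, let $\phi(y)=\delta^Q\Phi_p(y/\delta)$ when $|y|\le2\delta$, and $\phi=\phi_1$ otherwise. This function differs from $\phi_1$ by $O(\delta)$ in $C^{n_2}$, and it belongs to $\mathcal U$ for large $l$. All estimates below are uniform in $p$ and in $|\lambda|\le\delta^{-1/2}$.

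\emph{Localization.} For $\Psi\in\Psi_0+I$, Darboux's expansion \cite[\S8.21]{Sz} gives
\[
Y_l=l^{1-n/2}\big(e^{\i l\Psi}U_l(\Psi)+e^{-\i l\Psi}\overline{U_l(\Psi)}\big)+O(l^{-\infty}),
\]
with $U_l$ bounded in $C^\infty$ and $|U_l|$ bounded below. For $n=2$ this is just $Y_l=\cos l\Psi$. Insert it and \eqref{Aexp} into \eqref{Vl}. Since $D'\le-b$, the term with $e^{-\i l\Psi}$ is $O(\tau^{-d})$ by integration by parts. By \eqref{phi}, the other term gives
\[
V_l(\tau+\lambda)=\int e^{-\i\Theta(y)}e^{\i\lambda D(y)}g(y,\lambda)\,\d y+O(\tau^{-d}),\qquad\Theta=\frac{\sigma y}\delta+\tau\phi(y).
\]
Because $m+1-n/2=1/2$, the amplitude satisfies
\[
|\partial_y^i\partial_\lambda^jg|\le C_j\tau^{1/2-j}\quad(i\le n_1,\ j\ge0),\qquad|g(0,0)|\ge C^{-1}\tau^{1/2}.
\]

Take $\chi\in C_0^\infty(-2,2)$ equal to one on $[-1,1]$. Let $F(\lambda)$ be the last integral with the extra factor $\chi(\delta^{-3/4}y)$. For $|y|\ge\delta^{3/4}$ we have $\phi=\phi_1$. There $\Theta'\ge C^{-1}\tau|y|^{Q-1}$, and each derivative of the amplitude or of $1/\Theta'$ costs at most $C\delta^{-3/4}$. So each integration by parts gains $C\tau^{-1}\delta^{-3Q/4}=C\tau^{-1/4}$. After $n_1$ of them,
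\begin{equation}\label{F}
V_l(\tau+\lambda)=F(\lambda)+O(\tau^{-d}).
\end{equation}
On the support of the cut-off $|D|\le C\delta^{3/4}$, so
\begin{equation}\label{Fnu}
|F^{(\nu)}(\lambda)|\le C\tau^{1/2}\delta^{3\nu/4}.
\end{equation}

\emph{Choice of $p$.} Substitute $y=\delta s$. On the support of the cut-off, $\Theta=\sigma s+\Phi_p(s)$ and $D=-b\delta(s+b^{-1}\delta^{Q-1}\Phi_p(s))$. Hence, for $j<\nu$,
\[
\frac{F^{(j)}(0)}{g(0,0)\,\delta\,(-\i b\delta)^j}=\int e^{-\i(\sigma s+\Phi_p(s))}g_j(s)\,\d s,
\]
where $|\partial_s^ig_j|\le C(1+|s|)^{j-i}$ for $i\le n_1$, and $g_j\to s^j$ in $C^{n_1}_{\rm loc}$ as $l\to\infty$. Indeed, each $\lambda$-derivative that falls on $g$ contributes a factor $O((\tau\delta)^{-1})$. After $n_1$ integrations by parts in $|s|\ge2$, the integrand is $O(|s|^{j-Qn_1})$, which is integrable since $Qn_1>\nu$. By dominated convergence, the right side tends to $\mathcal M_j(p)$, uniformly in $p$.

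In addition, $1/(g(0,0)\delta)=O(\tau^{1/Q-1/2})\to0$. So the same limits hold with $1+F$ in place of $F$. These normalized derivatives are continuous in $p$ by Lemma~\ref{lem_W}. By Lemma~\ref{lem_mom}, for large $l$ there is a $p$ for which $1+F$ vanishes to order $\nu$ at zero. Taylor's formula and \eqref{Fnu} now give, for $|\lambda|\le\delta^{-1/2}$,
\[
|1+F(\lambda)|\le C\tau^{1/2}\delta^{\nu/4}\le C\tau^{-d}.
\]
Together with \eqref{F}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_inst}]
Let $\mathcal G_j$ be the set of $\phi\in\mathcal F$ for which some $f_j$ satisfies \eqref{bad}. It is open, because for a fixed smooth source the data depend continuously on the speed. By Baire's theorem it suffices to show that $\mathcal G_j$ is dense. Put $d=j(2j+n)+1$, and let $\mathcal U$ be a small neighborhood of a point of $\mathcal F$. We take $\phi$ and $\tau$ from Lemma~\ref{lem_cancel}, with $l$ large.

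Fix $0\ne\chi\in C_0^\infty(b,a)$, and define
\[
f_0(x)=\chi(|x|)e^{\i\tau S(|x|)}Y_l(x/|x|),\qquad S'(r)=\sqrt{1-l^2/(\tau r)^2}.
\]
Then $\|f_0\|_{L^2}$ is comparable to $l^{1-n/2}$, and $\|(\Delta+\tau^2)f_0\|_{L^2}\le C_1\tau\|f_0\|_{L^2}$. So at least three quarters of the $L^2$ mass of its Fourier transform lies in $\{||\xi|-\tau|\le2C_1\}$. Choose an even $\alpha\in C_0^\infty(\R)$ with $\alpha\ge0$ and $\int\alpha=1$. Let its support be so small that $\hat\alpha\ge1/2$ on $[-2C_1,2C_1]$, and so small that
\[
f=\int\alpha_\tau(t)\cos(t\sqrt{-\Delta})f_0\,\d t,\qquad\alpha_\tau(t)=\alpha(t)\cos\tau t,
\]
is supported in $\mathcal S$. Since $f=\hat\alpha_\tau(\sqrt{-\Delta})f_0$, we have
\begin{equation}\label{fnorm}
\|f\|_{H^j}\le C\tau^j,\qquad\|f\|_{H^{-j}}\ge C^{-1}\tau^{-j-n}.
\end{equation}

For this $f$, the Fourier slice theorem gives $|\hat h|\le C|\hat\alpha_\tau|$ in \eqref{Vl}. At distances greater than $\tau^{1/(2Q)}$ from $\pm\tau$, the function $\hat\alpha_\tau$ is $O(\tau^{-\infty})$ and rapidly decreasing, while $V_l$ is polynomially bounded. Within that distance of $\pm\tau$, we apply Lemma~\ref{lem_cancel} and the identity $V_l(-\tau')=\overline{V_l(\tau')}$. So the first two terms of \eqref{W} contribute $O(\tau^{j_1-d})$ to the $L^2$ norm of $\partial_t^{j_1}Nf(\cdot,\omega)$, for $j_1\le j$.

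Since $\mathcal R$ solves the free wave equation in $\R\times\mathcal S$, its contribution is
\[
\iint\alpha_\tau(t-t')f_0(x)\mathcal R(t',x)\,\d x\,\d t'.
\]
The test function here has time frequency $\pm\tau$ and angular momentum $l=(b+o(1))\tau$. Up to $O(\tau^{-\infty})$, it is therefore microlocalized at frequencies comparable to $\tau$ in the conic neighborhood of Lemma~\ref{lem_W}. By that lemma, the integral is $O(\tau^{-d})$ in $C^j[0,j]$, uniformly on $\mathcal U$, provided that $\mathcal U$ was chosen small enough.

Each angular derivative of $Y_l$ costs $O(\tau)$. Hence $\|Nf\|_{H^j((0,j)\times\Sn)}\le C\tau^{j-d}$. By \eqref{fnorm}, the function $f_j=f/(C\tau^j)$ satisfies $\|f_j\|_{H^j}\le1$ and
\[
\|Nf_j\|_{H^j((0,j)\times\Sn)}\le C\tau^{-d},\qquad\|f_j\|_{H^{-j}}^{\,j}\ge C^{-1}\tau^{1-d}.
\]
This gives \eqref{bad} for large $l$. Thus $\mathcal G_j$ meets $\mathcal U$, and any $\phi\in\bigcap_j\mathcal G_j$ yields the required speed.
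\end{proof}

\end{document}
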